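# The connection graphs of all three-nose Sturm attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler and Rocha determined the connection graphs of a two-parameter family of Sturm attractors whose meanders have three noses, and found that these graphs are time-reversible. We determine the connection graph of every three-nose Sturm attractor. Apart from an explicit Chafee–Infante frame, its edges are the empty rectangles of a plane lattice. We prove that all these attractors are balls, and we decide exactly which of the graphs are time-reversible. The main tool is a winding number criterion for heteroclinic orbits, valid for any number of noses.

## 1. Introduction

### 1.1 Setting

Consider
$$u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,$$
with Neumann boundary conditions, dissipative $f\in C^2$, and hyperbolic equilibria. Write $i(v)$ for the Morse index of an equilibrium $v$, and $v\leadsto w$ if there is a heteroclinic orbit from $v$ to $w$.

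The *connection graph* has an edge $v\to w$ when $v\leadsto w$ and $i(v)=i(w)+1$. The *pointed* graph $\mathcal C_\star$ has one more vertex $\star$, of index $-1$, which receives an edge from each vertex of index $0$. It is *time-reversible* if some involution of its vertices reverses all edges.

The equilibria are the crossings of the shooting curve, or *meander*, with a horizontal axis. Their order along the meander is their order at $x=0$, and their order along the axis is their order at $x=1$. The meander consists of alternating upper and lower arcs and runs from the leftmost to the rightmost vertex. An abstract meander of this kind comes from some $f$ exactly when its formal indices, given by (F1) below, are nonnegative [FR99]. It is then called *Sturm*. A *nose* is an arc between consecutive vertices of the axis.

Suppose there are three noses. After replacing $u$ by $-u$ if necessary, all lower arcs are nested. The upper arcs form a left nest of $P+1$ arcs and a right nest of $Q-1\ge1$ arcs, under $\tau\ge0$ overarching arcs. This is a single curve exactly when $P\ge 1$ and $\gcd(P,Q)=1$ [FR1, Theorem 2.1]. Put $n=P+Q$ and write, uniquely,
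$$n/Q=b=[b_0,\dots,b_m],\qquad m\ge2\text{ even},\quad b_k\ge1,$$
as a continued fraction. We call this meander $\mathcal M(b,\tau)$ and set
$$\tau_0=b_1+b_3+\dots+b_{m-1}-1.$$

The *Chafee–Infante lattice* $\mathcal L_{rs}$ has vertices $A^j_l$ of index $j+l-1$ and $B^j_l$ of index $j+l$, for $0\le j\le r$ and $0\le l\le s$. With $L\in\{A,B\}$, its edges are
$$B^j_l\to A^j_l,\qquad L^j_l\to L^{j-1}_l,\ L^j_{l-1},\qquad A^j_l\to B^{j-2}_l,\ B^j_{l-2},$$
whenever the target exists. The involution $A^j_l\leftrightarrow B^{r-j}_{s-l}$ reverses all edges.

### 1.2 Previous results

The best previous result known to me is the main theorem of Fiedler and Rocha [FR2, Theorem 4.1], which extends the case $r=1$ of [FR1]:

> For $b=[r,1,s]$, $rs>1$ and $\tau=0$, the pointed connection graph is $\mathcal L_{rs}$.

They deduce that these attractors are balls. Their suspension results also give the graphs for the same $b$ and $\tau>0$.

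For other $b$, Section 6 of [FR2] announces formulas for Morse counts and a symmetry under reversal of $b$. From examples, it suggests that $[1,r,s]$ also gives $\mathcal L_{rs}$. It finds several irreversible examples, and calls all cases beyond the lattices "wide open". Proofs are deferred to a sequel, of which I know no public version.

### 1.3 New results

For vertices $v,w$ of any meander, follow the meander from $v$ to $w$ and return along the axis. Let $\omega_{vw}$ be the counterclockwise winding number of this loop, as a function on its complement.

**Theorem 1.** *For distinct equilibria of any Sturm attractor, $v\leadsto w$ if and only if $\omega_{vw}\ge0$ everywhere.*

Number the vertices of $\mathcal M(b,\tau)$ along the axis by $-\tau,\dots,2n+\tau$. The *core* is $K=\{2,\dots,2n-1\}$. The other vertices form the *frame*:
$$e_k^-=k-\tau\quad(0\le k\le \tau+1),\qquad e_k^+=2n+\tau-k\quad(0\le k\le\tau).$$
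Let
$$\Lambda=\{(x,y)\in\mathbb Z^2:\ x\equiv Py \pmod n\},$$
and let $\Gamma$ be the group of maps $c\mapsto\pm c+2\lambda$, $\lambda\in\Lambda$. A *node* is a point of $(\mathbb Z+\frac12)^2$. The group $\Gamma$ is transitive on rows of nodes, and the stabilizer of a row is generated by the translation $(2n,0)$. So each node is equivalent to exactly one node $(j-\frac12,\frac12)$ with $1\le j\le2n$. We call $j$ its *label*.

For $\lambda\in\Lambda$ and $\xi,\eta\in\{\frac12,\frac32,\dots\}$ put
$$R(\lambda;\xi,\eta)=\lambda+[-\xi,\xi]\times[-\eta,\eta].$$
The corners are nodes, and opposite corners have equal labels. The rectangle is *admissible* if it contains no point of $\Lambda$ other than $\lambda$, and no node labelled $1$ or $2n$. Lemma 5 lists these rectangles in terms of $b$.

**Theorem 2.** *The connection graph of any Sturm meander $\mathcal M(b,\tau)$ has exactly the following edges.*

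1. *Edges within the core correspond bijectively to admissible rectangles modulo $2\Lambda$. The edge runs from the label of the upper left corner to the label of the upper right corner.*
2. *The vertex $e_k^\pm$ has index $k$, and has an edge to each frame vertex of index $k-1$.*
3. *A core vertex of index $k+1\ge1$ that has no edge to a core vertex on its left has an edge to $e_k^-$. If it has no edge to a core vertex on its right, it has an edge to $e_k^+$. In each case that frame vertex exists.*

Let $\mu_k$ be the number of equilibria of index $k$, and let $I_k=1+X+\dots+X^{k-1}$.

**Theorem 3.** *The meander $\mathcal M(b,\tau)$ is Sturm if and only if $\tau\ge\tau_0$. Its attractor is then the closure of one unstable manifold, a closed ball of dimension $d=\tau+b_0+b_2+\dots+b_m$. We have $\mu_{d-1}=2+m/2$. Also $\mu_0=3$ if $\tau=\tau_0$, and $\mu_0=2$ otherwise. If $m=2$ and $\tau=\tau_0$, then*
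$$X^{-1}+\sum_k\mu_kX^k=(1+X^{-1})\big(I_{b_0+b_1+b_2}+XI_{b_0}I_{b_1}I_{b_2}\big).\tag{1}$$

The numerical formulas in Theorem 3 are those announced in [FR2]. The ball property is new for $b\ne[r,1,s]$.

**Theorem 4.** *For a Sturm meander $\mathcal M(b,\tau)$ the following are equivalent.*

1. *The graph $\mathcal C_\star$ is time-reversible.*
2. *The reverse of $\mathcal C_\star$ is isomorphic to the pointed graph of some three-nose Sturm meander.*
3. *We have $\tau=\tau_0$, and $b$ has exactly three entries, equal to $1,r,s$ in some order.*

*In that case $\mathcal C_\star\cong\mathcal L_{rs}$.*

In particular, a time-reversible three-nose graph with $N$ equilibria exists exactly when $(N+1)/2$ is composite, as expected in [FR2]. As in that paper, reversibility refers to the graph. No claim is made about a reversor of the flow.

Several ideas are borrowed. Theorem 1 is modelled on the description of lunes by winding numbers in [dSRS]. Extracting a rectangle from a positive domain is a device from grid homology [MOST]. Meanders are viewed as square-tiled surfaces in [DGZZ]. The Euclidean reduction in Section 4 follows [FC] and the sketch in [FR2]. Similar polynomial recursions for seaweed meanders appear in [GILM, Co].

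## 2. The winding criterion

Let $z$ count strict sign changes. "Between", "left" and "right" refer to the axis. Two vertices are *neighbours* if they are consecutive on the axis or joined by an arc. We use five known facts.

**(F1)** ([FuR]; see [FR2, (1.7), (1.8)].) The first and last vertices have index $0$. The indices at the ends of an arc differ by one. The higher end is the right end of an upper arc and the left end of a lower arc. If an arc has higher end $v$ and lower end $w$, then $z(v-w)=i(w)$. For any other vertex $u$, the difference $z(v-u)-z(w-u)$ is $1$ if $u$ lies between $v$ and $w$, and $0$ otherwise.

**(F2)** ([Wo]; see [FR2, (1.9)].) We have $v\leadsto w$ if and only if $i(v)>i(w)$ and no $u$ between them satisfies $z(v-u)=z(w-u)=z(v-w)$. Neighbours are always joined by an edge.

**(F3)** ([An, BF].) If $v\leadsto w$, then $i(w)\le z(v-w)<i(v)$. Moreover $z(v-u)\ge z(w-u)$ for every other equilibrium $u$, strictly if $u$ lies between $v$ and $w$.

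**(F4)** ([He, FR14, FR15].) The unstable manifolds are the cells of a regular CW decomposition of the attractor. We have $v\leadsto w$ exactly when $W^u(w)\subset\partial W^u(v)$. In particular, $\leadsto$ is the transitive closure of $\to$.

**(F5)** Every $v$ of index $k+1\ge1$ has an edge to a vertex on its left and an edge to a vertex on its right. Indeed, the $k$-sphere $\partial W^u(v)$ has two open hemispheres, each containing a $k$-cell. Their equilibria $w$ satisfy $z(w-v)=k$, with opposite signs of $w-v$ at the boundary [FR18, Section 1 and Proposition 3.1].

The axis and the arcs cut the plane into *faces*. A *gap* is an interval of the axis between consecutive vertices. Each arc bounds a half-disc $D$, and
$$\omega_{vw}=\sum\pm1_D.\tag{2}$$
The sum runs over the arcs from $v$ to $w$, and the sign is $+$ when the index decreases along the arc. In particular, $\omega_{uv}+\omega_{vw}=\omega_{uw}$.

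**Proof of Theorem 1.** Put $\zeta(v,u)=z(v-u)$ for $v\ne u$, and $\zeta(u,u)=i(u)-\frac12$. Let $S_u$ be the sum of the values of $\omega_{vw}$ in the four quadrants at the vertex $u$. Then
$$S_u=2\zeta(v,u)-2\zeta(w,u).\tag{3}$$
For a single arc this is (F1): the half-disc covers two quadrants at a vertex between its ends, one at each end, and none elsewhere. The general case follows from (2).

Suppose $\omega_{vw}\ge0$. The winding number jumps across each gap between $v$ and $w$. Hence $S_u>0$ for $u=v$, for $u=w$, and for every $u$ between them. By (3), $z(v-u)>z(w-u)$ for all $u$ between them, and
$$2i(v)-2i(w)=S_v+S_w>0.$$
So $v\leadsto w$ by (F2).

Conversely, suppose $v\leadsto w$. By (3) and (F3), all $S_u$ are nonnegative, and $S_u>0$ for $u$ between $v$ and $w$. Let $k$ be the least of the four values at $u$.

If the loop passes through $u$ at most once, all four values are $k$ or $k+1$. Then $0\le S_u\le4k+3$. If it passes twice, then $u$ lies between $v$ and $w$, and the values are $k,k+1,k+1,k+2$. Then $0<S_u=4k+4$. In both cases $k\ge0$. Every face has a corner at a vertex, so $\omega_{vw}\ge0$. ∎

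A simple arc does not separate the plane. So every bounded complementary component of the loop borders its axis segment. This gives a test that we use below:

**(T)** $\omega_{vw}\ge0$ if and only if it is nonnegative directly above and below each gap between $v$ and $w$.

## 3. Proof of Theorem 2

The arcs of $\mathcal M(b,\tau)$ are as follows.

| Arcs | Ends | Range |
|---|---|---|
| lower | $j,\ 2n+1-j$ | $1-\tau\le j\le n$ |
| left nest | $j,\ 2P+1-j$ | $0\le j\le P$ |
| right nest | $j,\ 2P+2n+1-j$ | $2P+2\le j\le P+n$ |
| overarching | $-j,\ 2n-1+j$ | $1\le j\le\tau$ |

### 3.1 The frame

An arc joins $e_k^\pm$ to $e_{k+1}^\mp$ whenever both exist. The only other arcs at the frame are $\{e^-_\tau,2P+1\}$ and $\{e^-_{\tau+1},2P\}$. So the core is a subpath of the meander, with ends $2P$ and $2P+1$. By (F1),
$$i(e_k^\pm)=k,\qquad i(2P+1)=\tau+1,\qquad i(2P)=\tau+2.\tag{4}$$
Frame vertices of consecutive indices are neighbours. This gives the edges in part 2.

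Fix a frame vertex $u$. Let $J$ consist of the core and the frame vertices of index greater than $i(u)$. This set is an interval both on the axis and along the meander. An arc joins $u$ to a vertex of $J$ of index $i(u)+1$. By (F1),
$$z(v-u)=i(u)\qquad\text{for all }v\in J.\tag{5}$$
By (F3), no orbit leads from the frame to the core.

Let $v\in K$ have index $k+1$, and fix one side of $v$. Suppose $v\to w$ for a core vertex $w$ on that side. Then $z(v-w)=k$ by (F3). By (5) and (F2), $w$ blocks any edge from $v$ to the frame on that side. If there is no such $w$, then (F5) gives an edge to the frame on that side, whose target must be $e_k^\pm$. This proves part 3.

### 3.2 Unfolding the winding numbers

Let $v,w\in K$ be distinct. For $0\le x<2n$, let $\Omega_{vw}(x,0)$ and $\Omega_{vw}(x,1)$ be the values of $\omega_{vw}$ below and above the gap $(x,x+1)$. Extend both rows with period $2n$.

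Row $0$ is symmetric about $x=n$ and row $1$ about $x=P$, because this holds for each half-disc in (2). So $\Omega_{vw}$ extends uniquely to a $\Gamma$-invariant function on $\mathbb Z^2$. It is additive in the same way as $\omega$, and it has the following properties.

**(a)** $\Omega_{vw}\ge0$ if and only if $v\leadsto w$. This is Theorem 1 with (T).

**(b)** $\Omega_{vw}$ vanishes on $Z=2\Lambda+\{-1,0,1\}^2$, since no core arc spans a gap outside the core. The set $Z$ meets every column of $\mathbb Z^2$, because $\gcd(P,n)=1$. The nodes labelled $1$ or $2n$ are $2\Lambda+(\pm\frac12,\pm\frac12)$. So a rectangle contains such a node exactly when it meets $Z$.

**(c)** $i(v)-i(w)=\sum_{\lambda\in\Lambda/2\Lambda}\Omega_{vw}(\lambda)$. Indeed, the nonzero classes are represented by $(n,0)$, $(P,1)$ and $(P+n,1)$. The half-disc of each core arc covers exactly one of the three corresponding faces.

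**(d)** Consider the $\Gamma$-images of the segment from $(v-\frac12,\frac12)$ to $(w-\frac12,\frac12)$. They are disjoint and have length $|v-w|$. Call one a *floor* if its left end is labelled $w$, and a *ceiling* otherwise. Going up a column, $\Omega_{vw}$ rises by one across a floor, falls by one across a ceiling, and is otherwise constant. This is the jump rule for winding numbers across the axis. Translations in $\Gamma$ preserve floors, and half-turns exchange floors with ceilings.

### 3.3 Admissible rectangles give edges

Let $R$ be admissible, with upper left label $v$ and upper right label $w$. Define, on $\mathbb Z^2$,
$$\chi_R=\sum_{\nu\in2\Lambda}1_{R+\nu}.$$
The horizontal sides of $R$ avoid the labels $1$ and $2n$. So $v\ne w$, the top side is a ceiling, and the bottom side is a floor. Their $2\Lambda$-translates are all the ceilings and floors.

By (d), $\chi_R-\Omega_{vw}$ is constant on columns. It vanishes on $Z$, so
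$$\chi_R=\Omega_{vw}.\tag{6}$$
Now (a) and (c) give $v\to w$.

The edge determines $R$ modulo $2\Lambda$. The class of the centre is the support of $\Omega_{vw}$ in $\Lambda$. The width is $|v-w|$, and the area is the sum of $\Omega_{vw}$ over $\mathbb Z^2/2\Lambda$.

### 3.4 Every core edge arises in this way

Let $v\to w$ and $\Omega=\Omega_{vw}\ge0$. By (c), the support of $\Omega$ meets $\Lambda$ in a single coset of $2\Lambda$.

Choose a floor. At the integer points directly above it, $\Omega$ is positive. Let $R'$ be the tallest rectangle with this base, and with nodes as corners, such that $\Omega>0$ at all its integer points. It exists by (b).

By maximality, $\Omega$ falls somewhere across the top side of $R'$. So that side overlaps a ceiling in a segment of positive length. Let $R$ be the part of $R'$ below this overlap.

A half-turn in $\Gamma$ exchanges the chosen floor with this ceiling. Its centre $\lambda\in\Lambda$ is the centre of $R$. The floor and the ceiling have equal length, so $R$ has an end of the floor as a corner. Thus its lower left corner is labelled $w$, or its lower right corner is labelled $v$.

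The rectangle $R$ is admissible. It misses $Z$ because $\Omega>0$ on it. All its points in $\Lambda$ are congruent to $\lambda$ modulo $2\Lambda$. If there were a second one, convexity would put $\lambda+\nu$ in $R$ for a primitive $\nu\in\Lambda$, and this point is not congruent to $\lambda$.

The $2\Lambda$-translates of $R$ are disjoint. Indeed, if $R$ meets $R+2\nu$, then $\lambda+\nu\in R$ by convexity and central symmetry. Therefore $\chi_R\le\Omega$.

Suppose the lower left corner is labelled $w$. By (6), $\chi_R=\Omega_{v'w}$ for some $v'$ with $i(v')=i(v)$. If $v'\ne v$, then $\Omega_{vv'}=\Omega-\chi_R\ge0$ gives $v\leadsto v'$, which is impossible. So $R$ represents $v\to w$. In the other case $\chi_R=\Omega_{vw'}$, and $\Omega_{w'w}\ge0$ forces $w'=w$. This proves Theorem 2. ∎

### 3.5 The list of rectangles

Two nodes at distance one, both with core labels, are labelled by neighbours. To see this, move one of them to the row $y=\frac12$ and use the half-turns about $(n,0)$, $(P,1)$ and $(P+n,1)$. In particular, admissible rectangles with $\xi=\frac12$ or $\eta=\frac12$ give only edges between neighbours.

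To list the others, put
$$g_{-1}=(n,0),\qquad g_0=(-Q,1),\qquad g_{k+1}=g_{k-1}+b_kg_k.$$
Then $g_k=((-1)^{k+1}x_k,y_k)$, where the $x_k$ decrease weakly to $x_m=1$, $x_{m+1}=0$, and the $y_k$ increase weakly to $y_{m+1}=n$. Consecutive vectors form a basis of $\Lambda$.

**Lemma 5.** *Let $1\le k\le m$. The box $|x|\le x_{k-1}$, $|y|\le y_k$ contains no points of $\Lambda$ except $0,\pm g_{k-1},\pm g_k$.*

*Let $\lambda\in\Lambda\setminus2\Lambda$, $\xi<x_{k-1}$ and $\eta<y_k$. Then $R(\lambda;\xi,\eta)$ is admissible if and only if neither $g_{k-1}$ nor $g_k$ is both congruent to $\lambda$ modulo $2\Lambda$ and in the box $|x|\le\xi+\frac12$, $|y|\le\eta+\frac12$. Every admissible rectangle with $\xi,\eta>\frac12$ arises in this way for some $k$.*

*Proof.* The vector $\alpha g_{k-1}+\beta g_k$ has $|y|>y_k$ if $\alpha\beta>0$, and $|x|>x_{k-1}$ if $\alpha\beta<0$. Proper multiples of either basis vector also lie outside the box. This proves the first claim.

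The second follows because $R$ meets $Z$ exactly when its enlargement by $\frac12$ meets $2\Lambda$.

Finally, let $R$ be admissible with $\xi,\eta>1$, and take the least $k$ with $x_k<\xi$. Since $\xi<n$ and $x_m=1$, we have $0\le k\le m$ and $\xi<x_{k-1}$. Admissibility gives $\eta<y_k$, which excludes $k=0$. ∎

**Example.** For $b=[2,2,2]$ we have $(P,Q)=(7,5)$. Besides the edges between neighbours, the core has twelve edges:
$$2\to5,9;\quad 3\to8;\quad4\to7;\quad11\to8;\quad13\to10,22;\quad14\to17,21;\quad15\to20;\quad16\to19;\quad23\to20.$$

## 4. Proof of Theorem 3

For coprime $P,Q\ge1$, let $K(P,Q)$ be the core with its arcs. We now allow $Q=1$. It is a path from $2P$ to $2P+1$. It carries a height $h$ obeying the arc rule of (F1), with $h(2P)=1$ and $h(2P+1)=0$. These statements also follow inductively from the proof of Lemma 6, starting with the single lower arc $K(1,1)$. By (4), $i=h+\tau+1$.

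Write $v\succeq w$ if $\omega_{vw}\ge0$. This is a partial order, independent of $\tau$. Put
$$K_L=\{2,\dots,2P-1\},\qquad K_R=\{2P+2,\dots,2n-1\},\qquad M(j)=2n+1-j.$$

**Lemma 6.**

1. *The map $M$ is an order isomorphism from the left half $\{2,\dots,n\}$ onto the right half of $K$. For $v$ in the left half, $v\succ Mv$ and $h(Mv)=h(v)-1$.*
2. *Let $P>Q$. Then $j\mapsto2P+1-j$ is an order isomorphism $K(P-Q,Q)\to K_L(P,Q)$ that raises $h$ by one. The translation $j\mapsto j+2Q$ is an order isomorphism $K_R(P-Q,Q)\to K_R(P,Q)$ that preserves $h$.*
3. *Reflection in a vertical line maps $K(P,Q)$ onto $K(Q,P)$. It reverses the order, replaces $h$ by $1-h$, and exchanges $K_L$ and $K_R$.*

*Proof.* (1) Let $v,w$ lie in the same half. Each bounded lower face borders a gap that is not between $v$ and $w$, and $\omega_{vw}$ does not jump across that gap. So $v\succeq w$ can be tested in the upper half-plane. There $\omega_{Mv,Mw}=\omega_{vw}$ by (2). The remaining claims hold because $\{v,Mv\}$ is a lower arc.

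(2) Delete the two end arcs $\{2Q,2P+1\}$ and $\{2Q+1,2P\}$. For $2\le j\le Q$, replace the detour
$$j,\quad 2n+1-j,\quad 2P+j,\quad 2Q+1-j$$
by one lower arc from $j$ to $2Q+1-j$. The detour and the arc both lower $h$ by one. They also make the same contribution to (2) above and below every gap within $K_L$. By (T), the order on $K_L$ is unchanged.

The resulting diagram is $K(P-Q,Q)$ rotated by $180^\circ$. Its ends $2Q+1$ and $2Q$ have heights $2$ and $1$. This proves the first claim. Composing with $M$ gives the second.

(3) A reflection changes the sign of winding numbers. ∎

### The ball property

We show by induction on $n$ that $K$ has a greatest element. This is clear for $K(1,1)$.

If $P>Q$, then $K_L$ has a greatest element by Lemma 6(2). Each $v\notin K_L$ lies in the right half and satisfies $v\prec Mv\in K_L$. So that element is greatest in $K$.

If $Q>P$, then $K_R\cong K(P,Q-P)$ has a greatest element $w$, by parts 2 and 3. It is the right end of its upper arc, so it lies in the right half and $Mw\succ w$. Each $v\notin K_R$ lies in the left half and has $Mv\in K_R$. Thus $Mv\preceq w$, and $v\preceq Mw$ by part 1. So $Mw$ is greatest in $K$.

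Call the greatest element $\mathcal O$. By part 3 there is also a least element $o$. In the Sturm case, $\mathcal O$ connects to all other core vertices by Theorem 1. It connects to the whole frame through the edge $2P\to e^-_{\tau+1}$. By (F4), the attractor is the closed ball $\overline{W^u(\mathcal O)}$.

### The Morse counts

Write the sums of $X^{h(v)}$ over $K_L$, $K_R$ and $K$ as $(1+X)T_L$, $(1+X)T_R$ and $(1+X)T$. Then $T=T_L+1+T_R$, and $T_L=T_R=0$ for $(P,Q)=(1,1)$. Lemma 6 gives two steps:
$$\begin{aligned}
\text{up:}\quad&(P,Q)\mapsto(P+Q,Q),&&(T_L,T_R)\mapsto(XT,\ T_R),\\
\text{down:}\quad&(P,Q)\mapsto(P,P+Q),&&(T_L,T_R)\mapsto(T_L,\ X^{-1}T).
\end{aligned}$$
Our pair arises from $(1,1)$ by $b_m-1$ up-steps, $b_{m-1}$ down-steps, and so on, ending with $b_1$ down-steps and $b_0-1$ up-steps.

After any sequence with $\alpha$ up-steps and $\rho$ maximal runs of down-steps,
$$T=X^\alpha+(\rho+\min(\alpha,1))X^{\alpha-1}+\cdots,\qquad T_R=\delta X^{\alpha-1}+\cdots.$$
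The dots denote lower powers. Here $\delta=1$ if the last step was down, and $\delta=0$ otherwise. This follows by induction, since the two steps replace $T$ by $XT+1+T_R$ and by $T+X^{-1}T-T_R$, respectively.

For our pair, $\alpha=b_0+b_2+\dots+b_m-2$ and $\rho=m/2$. So the top index is $d=\tau+\alpha+2$. The core has $1+m/2+\min(\alpha,1)$ vertices of index $d-1$. The frame has one if $\alpha=0$, and none otherwise. Hence $\mu_{d-1}=2+m/2$.

There are $\tau_0+1$ down-steps. By Lemma 6(3), the lowest term of $T$ is therefore $X^{-\tau_0-1}$. So the least index in the core is $\tau-\tau_0$, and it is attained once. This gives the Sturm condition and the value of $\mu_0$.

For $m=2$, the three runs give successively $T=I_{b_2}$, then $T_R=X^{-b_1}I_{b_1}I_{b_2}$, and finally
$$T=I_{b_0+b_2-1}+X^{-b_1}I_{b_0}I_{b_1}I_{b_2}.$$
By (4), the left side of (1) equals $(1+X^{-1})(I_{\tau+2}+X^{\tau+2}T)$. Setting $\tau=b_1-1$ proves (1). ∎

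We record a consequence of (1). For $m=2$ and $\tau=\tau_0$,
$$\mu_{d-2}=\mu_1=3+\#\{k:b_k\ge2\}.\tag{7}$$

## 5. The reversible cases

**Lemma 7.** *Reversing $b$ does not change the connection graph, up to isomorphism.*

*Proof.* We have $g_m=(-1,y_m)$ and $n/y_m=[b_m,\dots,b_0]$. So the transposition $(x,y)\mapsto(y,x)$ maps $\Lambda$ to the lattice of the reversed fraction. It preserves admissibility and exchanges upper left with lower right corners. By Theorem 2 it induces an isomorphism of the core graphs. This preserves indices, since both cores are connected and have least index $\tau-\tau_0$.

The transposition turns the meander order into the axis order, up to direction. For an edge $v\to w$, the signs of $w-v$ at $x=0$ and $x=1$ differ by the factor $(-1)^{i(v)-1}$, by (F3). So, for each $k$, the isomorphism either preserves the side of every core edge leaving index $k+1$, or reverses the side of every such edge.

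For $k=\tau+1$ it preserves sides. Indeed, the vertex $2P$ has no core edge to the left, while by Theorem 2 every core vertex of index $\tau+2$ has a core edge to the right. Now extend the isomorphism to the frame, exchanging $e_k^+$ and $e_k^-$ for those $k\le\tau$ where sides are reversed. ∎

**Proposition 8.** *For $b=[1,r,s]$ and $\tau=r-1$, we have $\mathcal C_\star\cong\mathcal L_{rs}$.*

*Proof.* Here $P=s$, $n=(r+1)s+1$, $g_1=(s,1)$ and $g_2=(-1,r+1)$. For $0\le k\le r$ and $1\le a\le2s$, the node $(a+\frac12,\frac12-k)$ has label
$$v_{k,a}=\begin{cases}1+ks+a,&k\text{ even},\\ 2n-(k-1)s-a,&k\text{ odd}.\end{cases}$$
These labels enumerate the core. The *blocks* of fixed $k$ appear on the axis in the order $0,2,4,\dots,5,3,1$.

The arcs join $v_{k,a}$ to $v_{k+1,a}$, join $v_{0,a}$ to $v_{0,2s-1-a}$, and join $v_{r,a}$ to $v_{r,2s+1-a}$. So (F1) and (4) give
$$i(v_{k,a})=r-k+s-|a-s|.$$
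For $1\le l\le s$, name
$$B^{r-k}_l=v_{k,l},\qquad A^{r-k}_l=v_{k,2s+1-l}.$$
The indices agree with those in $\mathcal L_{rs}$.

Since $y_1=1$, only the box spanned by $g_1,g_2$ is needed in Lemma 5. The following table contains all admissible rectangles with $\xi,\eta>\frac12$, and some thinner ones. The edges are read from the corners.

| Centre | Range | Edges |
|---|---|---|
| $g_1-g_2=(s+1,-r)$ | $\xi\le s-\frac12,\ \eta\le r+\frac12$ | $B^j_l\to A^j_l$ |
| $g_1=(s,1)$ | $\xi\le s-\frac32,\ \eta\le r+\frac12$ | $A^j_l\to B^j_{l-2}$ for $l\ge3$; $B^j_s\to B^j_{s-1}$ if $s\ge2$ |
| $2g_1-g_2=(2s+1,1-r)$ | $\xi\le s-\frac12,\ \frac32\le\eta\le r-\frac12$ | $A^j_l\to B^{j-2}_l$ for $j\ge2$ |

In the last row, translate the upper right corner by $-2g_1$ to read its label. Neighbours supply the edges $L^j_l\to L^{j-1}_l$ and $L^j_l\to L^j_{l-1}$, and no others outside the table. So the core is the subgraph of $\mathcal L_{rs}$ induced on $l\ge1$.

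In each block, call the direction of increasing $a$ *inward*. All blocks with larger $k$ lie inward. Every core vertex except $o=A^0_1$ has an inward core edge. The outward core edges are $B^j_l\to B^j_{l-1}$ for $l\ge2$, and $A^j_l\to B^j_{l-2}$ for $l\ge3$. Hence
$$\text{the vertices with no outward core edge are }B^j_1,\ A^j_1,\text{ and (if $s\ge2$) }A^j_2.\tag{8}$$

Let $\varepsilon_j$ be the outward side of block $r-j$. It is $-$ (left) if $r-j$ is even, and $+$ (right) otherwise. Name
$$B^j_0=e_j^{\varepsilon_j},\qquad A^j_0=e_{j-1}^{\varepsilon_j}\ \ (j\ge1),\qquad A^0_0=\star.$$
The signs alternate, so the frame together with $\star$ becomes the subgraph $l=0$ of $\mathcal L_{rs}$. By (8) and Theorem 2, the remaining edges are $B^j_1\to B^j_0$, $A^j_1\to A^j_0$ and $A^j_2\to B^j_0$. These are exactly the remaining edges of $\mathcal L_{rs}$. ∎

## 6. The irreversible cases

In the next two lemmas, $b=[b_0,b_1,b_2]$, all $b_k\ge2$, and $\tau=b_1-1$. Thus $\mu_0=\mu_{d-1}=3$ and $\mu_1=\mu_{d-2}=6$.

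**Lemma 9.** *Let $\epsilon\in\{0,1\}$ with $\epsilon\equiv b_1\pmod2$. Exactly one core vertex has an edge to $e^+_\epsilon$.*

*Proof.* By Theorem 2, we must count the core vertices of index $\epsilon+1$ with no core edge to the right. Put $r=b_1$ and $s=b_2$. By Lemma 6(2), a translation identifies $K_R$, with its edges and indices, with the union of the blocks $k\ge1$ in Proposition 8.

The set $K_R$ is a final segment of the core. By (8), its vertices of positive index with no core edge to the right are those among $B^j_1,A^j_1,A^j_2$ with $r-j$ odd. These have indices $j+1,j,j+1$. Exactly one of them, $A_1^{\epsilon+1}$, has index $\epsilon+1$.

It remains to exclude vertices outside $K_R$. For this it suffices that every core vertex of index one or two has an edge into $K_R$.

A core vertex of index one has an edge to $o=A^0_1\in K_R$. There are $\mu_1-2=4$ such vertices, and three of them, $B^0_1,A^0_2,A^1_1$, lie in $K_R$.

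If $v\in K$ has index two, then $o$ lies on the circle $\partial W^u(v)$. By (F4), $v$ has edges to two distinct vertices of index one that connect to $o$. Both belong to the core, so at least one lies in $K_R$. ∎

**Lemma 10.** *Each vertex of index $d-1$ has at least four outgoing edges. Each vertex of index $d-2$ has edges to at least two vertices that are reached from all three vertices of index $d-1$.*

*Proof.* Here $g_0=(-Q,1)$, $g_1=(b_2,b_0)$ and $g_2=(-1,Q^*)$, with $Q=b_1b_2+1$ and $Q^*=b_0b_1+1$. For odd $x,y$, let $\langle x,y\rangle$ be the label of $g_1+(x/2,y/2)$. Then
$$\langle x,y\rangle=\langle-x,-y\rangle=\langle x+4b_2,y+4b_0\rangle.$$

*The top vertex.* For $[1,b_1,b_2]$, Proposition 8 gives $\mathcal O=P+1$. Each up-step maps the greatest element to the greatest element by $j\mapsto2P+1-j$. So $\mathcal O=P+1$ for odd $b_0$, and $\mathcal O=n$ for even $b_0$. Correspondingly, $g_1$ is congruent to $(P,1)$ or $(n,0)$ modulo $2\Lambda$. In both cases $\mathcal O=\langle-1,1\rangle$.

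Define
$$\begin{aligned}
&F_0=\langle1,1\rangle,&&F_1=\langle-3,1\rangle,&&F_2=\langle-1,3\rangle,\\
&G_0=\langle-3,3\rangle,&&G_1=\langle3,1\rangle,&&G_2=\langle1,3\rangle,\\
&G_0'=\langle-4b_2-1,1\rangle,&&G_1'=\langle-5,1\rangle,&&G_2'=\langle-1,5\rangle,
\end{aligned}$$
and
$$H_1=\langle-5,3\rangle,\quad H_2=\langle-3,5\rangle,\quad H_1'=\langle-4b_2+1,1\rangle,\quad H_2'=\langle-4b_2-1,-1\rangle.$$

*These labels and $\mathcal O$ are distinct.* An equality would require $\frac14((x,y)\pm(x',y'))\in\Lambda$. Such a lattice point has first coordinate at most $2b_2<Q$, and second coordinate at most $2$, in absolute value. By Lemma 5 it is $0$, or it is $\pm g_1$ with $b_0=2$. No two listed pairs are equal or opposite. The value $\pm g_1$ would require a sum with $\{y,y'\}=\{3,5\}$, but then $x+x'\le0$.

*Edges from rectangles.* The following rectangles are admissible by Lemma 5 with $k=2$. Each edge is read from the lower right corner to the lower left corner.

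| Centre | $\xi$ | $\eta$ | Edge | Mirror edge |
|---|---|---|---|---|
| $g_1+g_2$ | $\frac32$ | $Q^*-\frac12$ | $F_0\to G_1'$ | $F_0\to G_2'$ |
| $g_1+g_2$ | $\frac32$ | $Q^*-\frac32$ | $G_2\to H_1$ | $G_1\to H_2$ |
| $g_2$ | $b_2-\frac12$ | $Q^*-b_0-\frac12$ | $F_1\to G_0'$ | $F_2\to G_0'$ |
| $g_2$ | $b_2-\frac32$ | $Q^*-b_0-\frac12$ | $G_1'\to H_1'$ | $G_2'\to H_2'$ |
| $g_2$ | $b_2-\frac12$ | $Q^*-b_0+\frac12$ | $G_1\to H_2'$ | $G_2\to H_1'$ |

The last column is obtained by applying the same row to $[b_2,b_1,b_0]$ and transposing, as in Lemma 7.

The table shows that all thirteen new labels lie in the core, except possibly $G_0$. That label does too, because $\Lambda$ has no point in $\{-2,-1\}\times\{1,2\}$.

*Edges from neighbours.* Nodes at distance one give the following neighbours:

- $\mathcal O$ with $F_0,F_1,F_2$;
- $F_0$ with $G_1,G_2$;
- $F_k$ with $G_0,G_k,G_k'$, for $k=1,2$;
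- $H_k$ with $G_0,G_k'$, and $H_k'$ with $G_0'$, for $k=1,2$.

Only $\mathcal O$ has index $d$. With the table, it follows that the $F$'s, $G$'s and $H$'s have indices $d-1$, $d-2$ and $d-3$. By the Morse counts, the $F$'s and $G$'s exhaust their levels. We have found the edges
$$F_0\to G_1,G_1',G_2,G_2';\qquad F_k\to G_0,G_0',G_k,G_k'\quad(k=1,2);$$
$$G_0\to H_1,H_2;\quad G_0'\to H_1',H_2';\quad G_1',G_2\to H_1,H_1';\quad G_1,G_2'\to H_2,H_2'.$$
Each $H$ is reached from all three $F$'s, which proves the lemma. ∎

**Proof of Theorem 4.** Assume (3). Then $\mathcal C_\star\cong\mathcal L_{rs}$: by Proposition 8 if $b_0=1$, by Lemma 7 and Proposition 8 if $b_2=1$, and by the theorem of Fiedler and Rocha in the remaining case $b_1=1$. So (3) implies (1). Clearly (1) implies (2).

Assume (2). Let $\Phi$ be an edge-reversing isomorphism onto the pointed graph of $\mathcal M(b',\tau')$, whose data we mark with primes. In each graph, $\star$ is the only vertex without outgoing edges. By Theorem 3, $\mathcal O$ is the only vertex without incoming edges. So $\Phi$ exchanges their roles, $d=d'$, and $\Phi$ maps index $k$ to index $d-1-k$. Hence
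$$3\ge\mu_0=\mu'_{d-1}=2+m'/2.$$
This forces $m'=2$ and $\tau=\tau_0$. Symmetrically, $m=2$ and $\tau'=\tau_0'$. By (7), $b$ and $b'$ have equally many entries that are at least $2$.

Suppose that (3) fails. Then all entries of $b$ and $b'$ are at least $2$.

If $b_1$ is even, then $e_0^+$ has exactly three incoming edges: two from the frame and, by Lemma 9, one from the core. Its image has index $d-1$ and only three outgoing edges. This contradicts Lemma 10.

If $b_1$ is odd, consider $e_1^+$. No frame vertex connects to $o$. By Lemma 9, at most one vertex with an edge to $e_1^+$ connects to all three vertices of index zero. So $\Phi(e_1^+)$, which has index $d-2$, has an edge to at most one vertex reached from all three vertices of index $d-1$. This again contradicts Lemma 10.

Thus (2) implies (3). ∎
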